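\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Str}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PoA}{\mathrm{PoA}}

\title{Exactly when selfishness is not bad:\\
the price of anarchy in heavy traffic for arbitrary cost functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu, M\"ohring, Chen and Xu proved that the price of anarchy (PoA) of a non-atomic
congestion game with regularly varying cost functions tends to $1$ when the total
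demand $T$ grows. We drop the regularity hypothesis. For \emph{every} class of
continuous non-decreasing cost functions, we determine the worst limit superior of
the PoA over all games and all growth patterns of the demand. It is given by a
formula for two links, and parallel paths with one origin and one destination are
the worst case. From this we derive a necessary and sufficient condition on the class
for the PoA of all its games to tend to $1$. The condition holds for the class of all
regularly varying functions together with all exp-log functions, such as $e^x$,
$e^{x^2}$ and $e^{e^x}$. We also find the optimal convergence rates for arbitrary
demands. They are $T^{-1/m^2}$ for polynomials of degree at most $m$, and
$T^{-\min\{2\beta,\,\beta+1\}}$ for BPR functions of degree $\beta$.
\end{abstract}

\section{Introduction}

Drivers in a congested city choose their own routes and ignore the delay that they
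cause to others. A traffic authority will want to know how much central guidance could
save, above all at rush hour. The usual measure is the \emph{price of anarchy} (PoA)
\cite{KP}, the cost of a Wardrop equilibrium \cite{Wardrop} divided by the least
possible cost.

Pigou's example \cite{Pigou} shows that the answer depends on the demand. It has two
parallel arcs with travel times $1$ and $x^\beta$. At demand $T=1$ its PoA is
arbitrarily large for large $\beta$, but for fixed $\beta$ it is $1+O(1/T)$.
Colini-Baldeschi et al.\ \cite{CCS,CCMS} proved convergence to $1$ for a wide range of
networks and demands. Wu, M\"ohring, Chen and Xu \cite{WMCX} called a game
\emph{asymptotically well designed} if its PoA tends to $1$ along every demand sequence
with $T\to\infty$. Their main theorem says that all games with regularly varying cost
functions have this property.

Some hypothesis is needed, since the PoA of two parallel arcs can be unbounded as
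$T\to\infty$ \cite{CCS}. But regular variation excludes all costs that grow faster
than every polynomial. It has remained unclear which cost functions make selfish routing
efficient in heavy traffic, and how large the loss can be for the others.

\subsection{Our contributions}

We answer both questions for arbitrary classes $\CC$ of cost functions.

Theorem~\ref{thm:main} shows that the supremum of $\limsup_{T\to\infty}\PoA$ over all
games with costs in $\CC$ equals a number $\alpha(\CC)\in[1,\infty]$ that is defined by
two parallel links. It assumes no smoothness, convexity or growth condition, and no
closure property of $\CC$.

Theorem~\ref{thm:char} characterizes the classes with $\alpha(\CC)=1$ by two explicit
conditions. For a single function $\tau$ they reduce to a classical one: the logarithm
of the inverse of $x\tau(x)$ must lie in de Haan's class $\Pi$.

Theorem~\ref{thm:explog} verifies the conditions for all regularly varying and all
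exp-log functions together. This contains the main theorem of \cite{WMCX}, and extends it
to networks that mix, for instance, $\ln(1+x)$, $x^4+1$, $e^{\sqrt x}$ and $e^{e^x}$.

Theorem~\ref{thm:rates} gives the optimal convergence rate for polynomial costs and
arbitrary demands, a problem posed in \cite[Section~5]{WMCX}. For BPR functions of
degree $\beta$ it improves the bound $o(T^{-\beta})$ of \cite{WMCX} to the optimal
$O(T^{-\min\{2\beta,\beta+1\}})$.

All upper bounds rest on Lemma~\ref{lem:local}, which splits the variational inequality
of an equilibrium into exchanges between pairs of resources. It takes the place of the
limit games and the asymptotic decomposition of \cite{WMCX}.

\subsection{Related work}

Roughgarden \cite{Rough} showed that the worst PoA over \emph{all} demands is
determined by the simplest networks, under mild hypotheses on a class of cost functions,
and by two links if the class contains the constants. Correa, Schulz and Stier-Moses
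\cite{CSS} derived such bounds from the variational inequality. Dumrauf and Gairing
\cite{DG} treated polynomials with degrees in a given range.
Theorem~\ref{thm:main} is a heavy-traffic counterpart of Roughgarden's theorem, and the
idea of a two-link bound is taken from there. The new difficulty is that the network
stays fixed while loads and prices separate into different orders of magnitude.

Colini-Baldeschi, Cominetti and Scarsini \cite{CCS} proved $\PoA\to1$ for one
origin-destination (O/D) pair with a path of bounded cost, and for parallel arcs under a
regular variation hypothesis. With Mertikopoulos \cite{CCMS} they treated general
networks with a regularly varying benchmark function, under a condition on the demands.
The condition on the demands was removed in \cite{WMCX}, see also \cite{WMX}. All these
are sufficient conditions. We know of no earlier necessary and sufficient one.

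O'Hare, Connors and Watling \cite{OCW} conjectured the rate $T^{-2\beta}$ for BPR
functions. Wu et al.\ \cite[Theorem~4.2]{WMCX} refuted this by examples, which
Theorem~\ref{thm:rates} shows to be extremal. Power laws for polynomials were obtained
in \cite{CCMS} when every O/D pair keeps a positive share of the demand. Wu and
M\"ohring \cite{WM} obtained logarithmic rates for certain products of powers and
logarithms.

\subsection{Outline of the paper}

Section~\ref{sec:model} describes the model. Section~\ref{sec:main} states the results
for arbitrary cost functions, and Section~\ref{sec:rates} the convergence rates.
Section~\ref{sec:summary} is a summary. The proofs are in the Appendix.

\section{Model and preliminaries}\label{sec:model}

\subsection{Non-atomic congestion games and the price of anarchy}

A \emph{cost function} is a continuous non-decreasing function
$\tau:[0,\infty)\to[0,\infty)$ that is not identically zero. We write
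$c_\tau(x):=x\tau(x)$.

A \emph{game} $\Gamma$ has a finite set $A$ of resources with cost functions $\tau_a$,
and a finite set $\K$ of groups. Group $k$ has a finite non-empty set $\Str_k$ of
strategies, each a non-empty subset of $A$. Let $\Str$ be the disjoint union of the
$\Str_k$. In a \emph{routing game}, resources are arcs, groups are O/D pairs and
strategies are paths.

The demand $d=(d_k)_{k\in\K}\ge0$ is a variable, with total $T=T(d)=\sum_kd_k$. A
\emph{profile} for $d$ is a vector $f\in\R_{\ge0}^{\Str}$ with
$\sum_{s\in\Str_k}f_s=d_k$ for all $k$. It puts the \emph{load}
$f_a=\sum_{s\ni a}f_s$ on resource $a$. Its cost is $C(f)=\sum_ac_a(f_a)$, where
$c_a:=c_{\tau_a}$. An \emph{SO profile} $f^*$ minimizes $C$. In an \emph{NE profile}
$\tilde f$, every strategy $s\in\Str_k$ with $\tilde f_s>0$ minimizes
$\sum_{a\in s}\tau_a(\tilde f_a)$ over $\Str_k$. NE profiles exist and all have the same
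cost \cite{BMW}. Some strategy carries at least $T/|\Str|$, so every profile satisfies
\begin{equation}\label{eq:large}
C(f)\ge\min_{a\in A}c_a(T/|\Str|)\longrightarrow\infty\qquad(T\to\infty).
\end{equation}
Hence $\PoA(d):=C(\tilde f)/C(f^*)$ is defined for all large $T$.

\subsection{Asymptotically well designed classes}

\begin{definition}
Put $\PoA_\infty(\Gamma):=\limsup_{T(d)\to\infty}\PoA(d)$. Following \cite{WMCX}, a game
is \emph{asymptotically well designed} if $\PoA_\infty(\Gamma)=1$. A non-empty class
$\CC$ of cost functions is \emph{asymptotically well designed} if this holds for every
game whose cost functions all lie in $\CC$.
\end{definition}

A game in which no group has a choice has PoA $1$ whatever its costs are. A necessary
condition on cost functions therefore has to concern classes and not single games.

\subsection{The result by Wu et al.}

A cost function $\tau$ is \emph{regularly varying} if
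$\lim_{t\to\infty}\tau(tx)/\tau(t)$ exists in $(0,\infty)$ for all $x>0$. The limit is
then $x^\rho$ for an index $\rho\ge0$, see \cite{BGT}.

\begin{theorem}[{\cite[Theorem~3.3]{WMCX}}]\label{thm:old}
The class of regularly varying cost functions is asymptotically well designed.
\end{theorem}

We do not use this theorem. Its proof passes to limits of scaled games, and these do
not exist for exponential costs.

\begin{example}\label{ex:exp}
Take two parallel arcs with costs $e^x$ and $2e^x$, and demands $T_n\to\infty$. A limit
game in the sense of \cite[Definition~3.2]{WMCX} needs factors $g_n$ such that, for one
of the arcs, $\tau_a(T_nx)/g_n$ converges to a finite continuous function on $[0,1]$.
Then $e^{T_n}/g_n$ is bounded and that function is zero. So the limit has NE cost zero,
which the definition forbids. As there is only one group, the game is not ``scalable by
decomposition''. It is asymptotically well designed by Theorem~\ref{thm:explog}. This
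confirms \cite[Conjecture~3.3]{WMCX}.
\end{example}

\section{Our main results}\label{sec:main}

\subsection{A localized variational inequality}

Let $x=(x_a)$ be the loads of an NE profile, and $y=(y_a)$ the loads of any profile for
the same demand. Put
\begin{equation}\label{eq:notation}
p_a:=\tau_a(x_a),\quad\Delta_a:=|y_a-x_a|,\quad
A^-:=\{a:y_a<x_a\},\quad A^+:=\{a:y_a>x_a\}.
\end{equation}
The classical variational inequality says that
$\sum_{a\in A^-}p_a\Delta_a\le\sum_{b\in A^+}p_b\Delta_b$. We show that the left side can
be charged to the right side in a controlled way.

\begin{lemma}\label{lem:local}
There is a constant $K$, depending only on the strategy sets, with the following
property. For all $d$, $x$ and $y$ as above there are numbers $\pi_{ab}\ge0$, for
$a\in A^-$ and $b\in A^+$, such that
\begin{gather}
\sum_{b\in A^+}\pi_{ab}=p_a\Delta_a,\qquad
\sum_{a\in A^-}\pi_{ab}\le p_b\Delta_b,\label{eq:marg}\\
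\pi_{ab}\le K\min\{p_a,p_b\}\min\{\Delta_a,\Delta_b\}.\label{eq:local}
\end{gather}
\end{lemma}

The content is in \eqref{eq:local}. If $b$ receives a fixed fraction of $p_a\Delta_a$,
then both the price and the load change of $b$ are at least a fixed fraction of those of
$a$. The proof in Appendix~\ref{app:local} uses a sign-conformal decomposition of
$y-x$, a classical device, see \cite{Rock}.

\subsection{The price of anarchy of an arbitrary class in heavy traffic}

\begin{definition}[Two-link bound]\label{def:alpha}
Let $\sigma,\tau$ be cost functions and $w,N>0$. Call four real numbers $(x,y,z,v)$
\emph{admissible} if $c_\sigma(x)>0$ and
\[
0\le y\le x,\qquad 0\le z\le v,\qquad w\tau(z)\ge\sigma(x),\qquad N(v-z)\ge x-y.
\]
In that case put
\begin{equation}\label{eq:Q}
Q(x,y,z,v):=\frac{(x+Nz)\,\sigma(x)}{c_\sigma(y)+Nw\,c_\tau(v)}.
\end{equation}
Let $\alpha(\CC)$ be the supremum of $\limsup_nQ(x_n,y_n,z_n,v_n)$ over all
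$\sigma,\tau\in\CC$, all $w,N>0$ and all admissible sequences with $x_n\to\infty$.
\end{definition}

Think of one link with cost $\sigma$ and load $x$, next to $N$ links with cost $w\tau$
and load $z$ each. A planner lowers the first load to $y$ and raises the others to $v$.
The parameters $\sigma,\tau,w,N$ stay fixed while $x\to\infty$. The denominator in
\eqref{eq:Q} is positive. Taking $\sigma=\tau$, $w=1$ and $x=y=z=v$ shows that
$\alpha(\CC)\ge1$.

\begin{theorem}\label{thm:main}
For every non-empty class $\CC$ of cost functions,
\[
\sup\{\PoA_\infty(\Gamma):\ \text{all cost functions of $\Gamma$ lie in $\CC$}\}
=\alpha(\CC).
\]
The supremum does not decrease if we allow only routing games with one O/D pair joined
by internally disjoint paths. It does not increase if we allow finite positive linear
combinations of members of $\CC$ as cost functions.
\end{theorem}

The proof is in Appendix~\ref{app:main}. Thus complicated networks, many groups and
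irregular demand patterns add nothing to the worst case. Moreover, $\CC$ is
asymptotically well designed if and only if all its subclasses with at most two
members are.

\subsection{A characterization of asymptotically well designed classes}

For $u>0$ let $X_\tau(u)$ be the unique load $x$ with $c_\tau(x)=u$. For $r\in\R$ put
\[
\ell_\tau(r):=\ln X_\tau(e^r),\qquad\theta_\tau(r):=\ell_\tau(r)-\ell_\tau(r-1).
\]
The function $\ell_\tau$ is strictly increasing and tends to $\infty$. It is
$1$-Lipschitz, because $r-\ell_\tau(r)=\ln\tau(X_\tau(e^r))$ is non-decreasing. So
$0<\theta_\tau\le1$. For smooth $\tau$ we have $\ell_\tau'=\tau/c_\tau'$, the ratio of
private cost to marginal social cost, and $\theta_\tau$ is an average of this ratio. For
$\tau(x)=x^\rho$ it equals $1/(1+\rho)$.

\begin{theorem}\label{thm:char}
A class $\CC$ is asymptotically well designed if and only if all $\sigma,\tau\in\CC$,
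distinct or not, satisfy the following conditions.
\begin{itemize}
\item[(H1)] If $r_n\to\infty$ and $\ell_\sigma(r_n)-\ell_\tau(r_n)$ is bounded, then
\[
\frac{\ell_\tau(r_n+t)-\ell_\tau(r_n)}{\theta_\sigma(r_n)}\longrightarrow t
\qquad\text{for every }t\in\R.
\]
\item[(H2)] If $x_n\to\infty$ and $0\le z_n\le v_n=o(x_n)$ satisfy
$\sigma(x_n)=O(\tau(z_n))$ and $c_\tau(v_n)=O(c_\sigma(x_n))$, then
\[
v_n-z_n=o\big(x_n\,\theta_\sigma(\ln c_\sigma(x_n))\big).
\]
\end{itemize}
\end{theorem}

Condition (H1) says that links with comparable loads and comparable costs have
asymptotically the same ratio of private to marginal cost. For (H2), note that
$x\theta_\sigma$ is the order of the load that must be removed to cut $c_\sigma(x)$ by a
constant factor. So (H2) says that a link with a much smaller load cannot absorb this
amount cheaply. In two important cases (H2) can be omitted.

\begin{corollary}\label{cor:simple}
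\begin{itemize}
\item[a)] The class $\{\tau\}$ is asymptotically well designed if and only if
$\ln X_\tau$ lies in de Haan's class $\Pi$ \cite[Chapter~3]{BGT}, that is,
\[
\lim_{u\to\infty}
\frac{\ln X_\tau(\lambda u)-\ln X_\tau(u)}{\ln X_\tau(u)-\ln X_\tau(u/e)}=\ln\lambda
\qquad\text{for all }\lambda>0.
\]
\item[b)] If $\tau(2x)=O(\tau(x))$ as $x\to\infty$ for every $\tau\in\CC$, then $\CC$
is asymptotically well designed if and only if (H1) holds.
\end{itemize}
\end{corollary}

Both results are proved in Appendix~\ref{app:char}. In the following examples, cost
functions are specified for large $x$ and are constant before.

\begin{example}[There is no largest asymptotically well designed class]
Let $\sigma(x)=x^{2+\sin\ln\ln x}$ and $\tau(x)=x^2$. At $r=\ln c_\sigma(x)$ we have
$1/\ell_\sigma'(r)=3+\sin\ln\ln x+\cos\ln\ln x$. This stays in $[3-\sqrt2,3+\sqrt2]$ and
changes by $o(1)$ when $r$ changes by a bounded amount. So $\{\sigma\}$ is
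asymptotically well designed, although $\sigma$ is not regularly varying. At the points
$\ln\ln x=2\pi n$ we have $\ell_\sigma=\ell_\tau$, $\theta_\sigma\to1/4$ and
$\theta_\tau=1/3$. So $\{\sigma,\tau\}$ violates (H1).
\end{example}

\begin{example}[(H1) does not imply (H2)]
Let $\tau(x)=e^x/x$, so that $X_\tau(e^r)=r$. Define $\sigma$ by
$X_\sigma(e^r)=F(r):=\int_0^r(1+t\sin^2\ln t)\,dt$. Then $F(r)=\Theta(r^2)$ and
$F'/F\to0$. Also $F''/F'\to0$, since $|F''|\le3|\sin\ln r|$ and
$F'\ge2\sqrt r\,|\sin\ln r|$. Hence $\ell_\sigma''/\ell_\sigma'\to0$, and the same
holds for $\tau$. As $\ell_\sigma-\ell_\tau\to\infty$, the class $\{\sigma,\tau\}$
satisfies (H1). Now take $r_n=e^{\pi n}$, $x_n=F(r_n)$, $z_n=r_n-1$ and $v_n=r_n$. The
hypotheses of (H2) hold, but $x_n\theta_\sigma(r_n)\sim F'(r_n)=1=v_n-z_n$.
\end{example}

\subsection{An extensive asymptotically well designed class}

An \emph{exp-log function} is built from $x$ and real constants by finitely many
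arithmetic operations, exponentials and logarithms. Such functions are definable in
$(\R,+,\cdot,\exp)$, which is o-minimal by Wilkie's theorem \cite{Wilkie}.

\begin{theorem}\label{thm:explog}
Let $\CC$ consist of all regularly varying cost functions and all cost functions that
agree with an exp-log function for large $x$. Then $\CC$ is asymptotically well designed.
The same holds with ``exp-log'' replaced by ``definable in a fixed o-minimal expansion
of $(\R,+,\cdot,\exp)$''.
\end{theorem}

The proof is in Appendix~\ref{app:explog}. Fast growth of the costs is therefore no
obstacle to efficiency in heavy traffic.

\section{Results for games with polynomial and BPR cost functions}\label{sec:rates}

Let $E\subset[0,\infty)$ be finite with $|E|\ge2$. Let $\mathcal P_E$ be the class of
non-zero functions $\sum_{\mu\in E}\gamma_\mu x^\mu$ with all $\gamma_\mu\ge0$, where
$x^0=1$. Put
\[
\kappa(\mu,\nu):=\frac{\nu-\mu}{\mu+1}\,\min\Big\{\frac1\nu,\frac2{\nu+1}\Big\},
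\qquad
\kappa(E):=\min\{\kappa(\mu,\nu):\mu,\nu\in E,\ \mu<\nu\}.
\]

\begin{theorem}\label{thm:rates}
The following bounds hold as $T=T(d)\to\infty$, with constants that depend on the game
but not on $d$.
\begin{itemize}
\item[a)] If all $\tau_a\in\mathcal P_E$, then
$\PoA(d)=1+O\big(T^{-(1+\min E)\,\kappa(E)}\big)$.
\item[b)] If all cost functions are polynomials of degree at most $m$, where $m\ge1$,
then $\PoA(d)=1+O\big(T^{-1/m^2}\big)$.
\item[c)] If all $\tau_a(x)=\gamma_ax^\beta+\eta_a$ with $\beta>0$, $\gamma_a>0$ and
$\eta_a\ge0$ (BPR functions), then
$\PoA(d)=1+O\big(T^{-\min\{2\beta,\,\beta+1\}}\big)$.
\item[d)] These bounds are optimal. For each $E$, $m$ and $\beta$ there are a routing
game of the respective kind and a demand sequence with $T\to\infty$ along which $O$ can
be replaced by $\Theta$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:rates}. By c), the rate conjectured in \cite{OCW} is
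valid in all networks exactly when $\beta\le1$. For the customary value $\beta=4$ the
optimal rate is $T^{-5}$. If all degrees up to $4$ may occur, it is only $T^{-1/16}$.

\section{Summary}\label{sec:summary}

The worst PoA in heavy traffic of any class of cost functions is the two-link bound
$\alpha(\CC)$. It equals $1$ exactly when (H1) and (H2) hold, and they hold far beyond
regular variation. For polynomial and BPR costs we have found the optimal speed of
convergence.

Some questions remain. Our characterization concerns classes, and does not decide
whether a particular game with costs from a bad class is asymptotically well designed.
We have not determined convergence rates for exp-log costs, and we have not treated
non-separable costs.

\appendix
\section{Appendix: mathematical proofs}

We usually suppress the index $n$ of a sequence. The symbols $O$, $o$, $\Omega$ and
$\Theta$ then refer to $n\to\infty$.

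\subsection{Proof of Lemma~\ref{lem:local}}\label{app:local}

Let $\mathbf 1_s\in\R^A$ be the incidence vector of strategy $s$. For
$U\subseteq\Str$, let $P_U$ be the convex cone generated by the vectors
$\mathbf 1_{s'}-\mathbf 1_s$, where $s\in U$ and $s'$ belongs to the same group as $s$.
For disjoint $B^-,B^+\subseteq A$ put
\[
P(U,B^-,B^+):=\{\xi\in P_U:\ \xi_a\le0\text{ on }B^-,\ \xi_a\ge0\text{ on }B^+,\
\xi_a=0\text{ elsewhere}\}.
\]
These are finitely many polyhedral cones. Fix a finite set of generators for each of
them. Choose $M,L\ge1$ such that each of these sets has at most $M$ elements, and every
non-zero coordinate of a generator has absolute value in $[1/L,L]$. Put $K:=ML^2$.

Let $\tilde f$ and $f$ be the profiles with loads $x$ and $y$, and let $U$ be the
support of $\tilde f$. Then
\[
y-x=\sum_{k:\,d_k>0}\ \sum_{s,s'\in\Str_k}
\frac{\tilde f_sf_{s'}}{d_k}\,(\mathbf 1_{s'}-\mathbf 1_s)\in P_U.
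\]
So $y-x\in P(U,A^-,A^+)$, and we can write $y-x=\sum_\xi\delta_\xi\,\xi$ with
$\delta_\xi\ge0$, where $\xi$ runs over the generators of this cone. No cancellation
occurs in any coordinate, so $\sum_\xi\delta_\xi|\xi_a|=\Delta_a$. In particular,
$\delta_\xi\le L\Delta_a$ whenever $\xi_a\ne0$.

The NE condition gives $\sum_ap_a\xi_a\ge0$ for all $\xi\in P_U$. For our generators
this reads
\[
W_\xi:=\sum_{b\in A^+}p_b\xi_b\ \ge\ \sum_{a\in A^-}p_a|\xi_a|.
\]
Define
\[
\pi_{ab}:=\sum_{\xi:\,W_\xi>0}\delta_\xi\,\frac{p_a|\xi_a|\cdot p_b\xi_b}{W_\xi}.
\]
If $W_\xi=0$, then $p_a\xi_a=0$ for all $a$. Summing over $b$, and over $a$, therefore
gives \eqref{eq:marg}. Each fraction is at most
$\min\{p_a|\xi_a|,\,p_b\xi_b\}\le L\min\{p_a,p_b\}$. It vanishes unless $\xi_a$ and
$\xi_b$ are both non-zero, and then $\delta_\xi\le L\min\{\Delta_a,\Delta_b\}$. This
gives \eqref{eq:local}.\hfill$\square$

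\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\textbf{Upper bound.} Let $\Gamma$ have its costs in $\CC$, and suppose that
$\PoA_\infty(\Gamma)>R>\alpha(\CC)$ for some real $R$. Take demands with $T\to\infty$
along which the PoA tends to $\PoA_\infty(\Gamma)$. Let $x$ and $y$ be NE and SO loads,
use the notation \eqref{eq:notation}, and take $\pi_{ab}$ from Lemma~\ref{lem:local}.
The NE cost $u$ tends to $\infty$ by \eqref{eq:large}, and all $c_a(x_a)$ and
$c_a(y_a)$ are at most $u$. We pass to a subsequence on which $A^-$ and $A^+$ are
constant and the finitely many bounded ratios that occur below converge. Put
\[
\hat x_a:=\lim\frac{c_a(x_a)}u,\qquad\hat y_a:=\lim\frac{c_a(y_a)}u,\qquad
g_a:=\hat x_a-R\hat y_a.
\]
Then $\sum_ag_a=1-R/\PoA_\infty(\Gamma)>0$. Since $R>1$, we have $g_a\le0$ for
$a\notin A^-$. So $A^*:=\{a:g_a>0\}$ is contained in $A^-$.

Let $a\in A^*$. Then $c_a(x_a)\to\infty$, so $x_a\to\infty$ and eventually
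$p_a\Delta_a>0$. The limits $\lambda_{ab}:=\lim\pi_{ab}/(p_a\Delta_a)$ satisfy
$\sum_b\lambda_{ab}=1$. Consider $b\in A^+$ with $\lambda_{ab}>0$. By \eqref{eq:local},
the ratios $p_a/p_b$ and $\Delta_a/\Delta_b$ are bounded. Let $w,N\in[0,\infty)$ be
their limits.

Fix $w'>w$ and $N'>N$. Then $(x_a,y_a,x_b,y_b)$ is eventually admissible for
$\tau_a,\tau_b,w',N'$. As $R>\alpha(\CC)$, its value $Q$ is eventually at most $R$,
which means that
\[
c_a(x_a)-R\,c_a(y_a)\le N'\Big(Rw'c_b(y_b)-\frac{p_a}{p_b}\,c_b(x_b)\Big).
\]
Divide by $u$ and take the limit. Then let $w'\downarrow w$ and $N'\downarrow N$. This
yields $g_a\le Nw\,(-g_b)$, and hence
\[
\lambda_{ab}\,g_a\le(-g_b)\lim\frac{\pi_{ab}}{p_b\Delta_b}.
\]
Sum over all pairs with $a\in A^*$ and $\lambda_{ab}>0$. Since $-g_b\ge0$, the second
part of \eqref{eq:marg} gives $\sum_{a\in A^*}g_a\le\sum_{b\in A^+}(-g_b)$. All
remaining $g_a$ are at most $0$. So $\sum_ag_a\le0$, a contradiction.

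\medskip\noindent
\textbf{Lower bound.} Fix $\sigma,\tau\in\CC$, parameters $w,N$ and an admissible
sequence with $x\to\infty$. Raising $w,N$ to $w',N'$ preserves admissibility and
multiplies $Q$ by at least $wN/(w'N')$. So it suffices to treat rational $w=j_2/j_1$ and
$N=m_2/m_1$. Let $\Gamma$ have one O/D pair joined by $m_1+m_2$ internally disjoint
paths. Of these, $m_1$ consist of $j_1$ arcs with cost $\sigma$, and $m_2$ consist of
$j_2$ arcs with cost $\tau$.

Let $z_0\in[0,z]$ be the least load with $w\tau(z_0)\ge\sigma(x)$. Equality holds unless
$z_0=0$. So the loads $x$ and $z_0$ on the two kinds of paths form an NE profile for the
demand $T=m_1x+m_2z_0\to\infty$. Write $Q_1$ and $Q_2$ for the numerator and the
denominator of \eqref{eq:Q}, and put $h:=N(z-z_0)\sigma(x)\ge0$. The NE cost is
$m_1j_1(Q_1-h)$.

The loads $y$ and $z_0+(x-y)/N\le v-(z-z_0)$ meet the same demand. Since
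$w\tau(v)\ge\sigma(x)$, their cost is at most
\[
m_1j_1\big(c_\sigma(y)+Nw\,(v-(z-z_0))\,\tau(v)\big)\le m_1j_1(Q_2-h).
\]
By \eqref{eq:large}, $Q_2-h>0$ eventually. If $Q\ge1$, then
$\PoA\ge(Q_1-h)/(Q_2-h)\ge Q$. If $Q<1$, then $\PoA\ge Q$ holds trivially. So
$\PoA_\infty(\Gamma)\ge\limsup Q$.

\medskip\noindent
\textbf{Linear combinations.} Adding positive multiples of its members to $\CC$ does not
change $\alpha(\CC)$, because the factors can be absorbed into $w$. A resource whose cost
is a finite sum can be replaced by one resource for each summand, all used by the same
strategies. This changes neither the NE cost nor the SO cost.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:char} and Corollary~\ref{cor:simple}}\label{app:char}

By Theorem~\ref{thm:main} we must show that $\alpha(\CC)=1$ if and only if (H1) and (H2)
hold.

\medskip\noindent
\textbf{Necessity of (H1).} Let $\alpha(\CC)=1$ and $h>0$. Let $r,r'\to\infty$ be
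sequences for which $r-r'$ and $\ell_\sigma(r)-\ell_\tau(r')$ are bounded. We claim that
\begin{equation}\label{eq:claim}
\limsup\frac{\ell_\tau(r'+h)-\ell_\tau(r')}{\ell_\sigma(r)-\ell_\sigma(r-h)}\le e^h.
\end{equation}
Put $x=X_\sigma(e^r)$, $y=X_\sigma(e^{r-h})$, $z=X_\tau(e^{r'})$ and
$v=X_\tau(e^{r'+h})$. Suppose that the ratio in \eqref{eq:claim} is at least $q>0$ along
a subsequence. There
\[
\frac{v-z}z\ge\ln\frac vz\ge q\ln\frac xy\ge q\,\frac{x-y}x.
\]
By the boundedness assumptions we may assume that $z/x\to\zeta$ and
$\sigma(x)/\tau(z)\to w_0$ with $\zeta,w_0\in(0,\infty)$. Then $(x,y,z,v)$ is eventually
admissible for any $w>w_0$ and $N>1/(q\zeta)$. Hence
\[
1\ge\lim Q=\frac{1+N\zeta}{e^{-h}+Nw\,e^h\zeta/w_0}.
\]
Letting $w\downarrow w_0$ and $N\downarrow1/(q\zeta)$ gives $1+1/q\le e^{-h}+e^h/q$,
that is, $q\le e^h$. This proves \eqref{eq:claim}.

Now let $r$ be as in (H1) and let $t=j/m$ with positive integers $j,m$. Cut $[r,r+t]$
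into $j$ pieces and $[r-1,r]$ into $m$ pieces, all of length $h=1/m$. Since
$\ell_\sigma$ and $\ell_\tau$ are Lipschitz, \eqref{eq:claim} compares the increment of
$\ell_\tau$ on any piece of the first interval with that of $\ell_\sigma$ on any piece of
the second. It also applies with $\sigma$ and $\tau$ exchanged. So all limit points of
the ratio in (H1) lie in $[te^{-1/m},te^{1/m}]$. As $m$ can be taken arbitrarily large,
the ratio tends to $t$. The same argument with $[r-t,r]$ covers negative rationals.
Monotonicity in $t$ then covers all reals.

\medskip\noindent
\textbf{Necessity of (H2).} Let $\alpha(\CC)=1$ and take sequences as in (H2). Put
$u=c_\sigma(x)$, $\theta=\theta_\sigma(\ln u)$ and $y=X_\sigma(u/e)$. Then
$x-y=x(1-e^{-\theta})\le x\theta$. If (H2) fails, there is a constant $N$ with
$N(v-z)/2\ge x-y$ along a subsequence. Let $\bar z=(z+v)/2$. On a further subsequence,
one of two cases occurs.

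If $\tau(\bar z)=O(\sigma(x))$, then $c_\tau(\bar z)=o(u)$. The tuple $(x,y,z,\bar z)$ is
eventually admissible for some fixed $w$, and $Q\ge u/(u/e+o(u))\to e$.

If $\tau(\bar z)/\sigma(x)\to\infty$, then $(x,y,\bar z,v)$ is eventually admissible for
every fixed $w>0$. Here $Q\ge u/(u/e+Nw\,c_\tau(v))$. As $c_\tau(v)=O(u)$, this is at
least $2$ for small $w$.

Both cases contradict $\alpha(\CC)=1$.

\medskip\noindent
\textbf{Sufficiency.} Assume (H1) and (H2). The convergence in (H1) is locally uniform
in $t$, because the functions of $t$ are monotone and their limit is continuous. Suppose
that an admissible sequence has $x\to\infty$ and $Q\ge q>1$. Put $u=c_\sigma(x)$,
$r=\ln u$ and $\theta=\theta_\sigma(r)$. Admissibility gives
$z\sigma(x)\le v\sigma(x)\le wc_\tau(v)$. So $Q\ge q$ implies
$q\,c_\sigma(y)+(q-1)Nw\,c_\tau(v)\le u$, and therefore
\begin{equation}\label{eq:apriori}
c_\sigma(y)\le u/q,\qquad c_\tau(v)=O(u),\qquad v=O(x).
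\end{equation}

\emph{Step 1: the saving on the first link.} We show that
\begin{equation}\label{eq:save}
u-c_\sigma(y)\le\sigma(x)(x-y)/\theta+o(u).
\end{equation}
Write $c_\sigma(y)=ue^{-t}$ with $t\in(0,\infty]$. Fix $t_0>0$ and put
$t'=\min\{t,t_0\}$. Then $y\le X_\sigma(e^{r-t'})$. Condition (H1) for the pair
$\sigma,\sigma$ and the concavity of $1-e^{-\theta t'}$ in $\theta\in[0,1]$ give
\[
\frac{x-y}x\ge1-e^{-\theta(t'+o(1))}\ge\theta(1-e^{-t'})-o(\theta)
\ge\theta(1-e^{-t}-e^{-t_0})-o(\theta).
\]
Multiply by $u/\theta$. Since $t_0$ is arbitrary, \eqref{eq:save} follows.

\emph{Step 2: the two links are comparable.} By \eqref{eq:apriori} and \eqref{eq:save},
$v-z\ge(x-y)/N=\Omega(x\theta)$. So (H2) excludes $v=o(x)$ on every subsequence, and
$v=\Theta(x)$. Then $c_\tau(v)\ge v\sigma(x)/w=\Omega(u)$. Hence
$r':=\ln c_\tau(v)=r+O(1)$, and $\ell_\sigma(r)-\ell_\tau(r)$ is bounded. Now (H1) gives
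\begin{equation}\label{eq:lin}
\ell_\tau(r')-\ell_\tau(r'-t)=\theta\,(t+o(1))\qquad\text{locally uniformly in }t.
\end{equation}
Also $\tau(v)=c_\tau(v)/v=O(\sigma(x))$, so $\tau(z)/\tau(v)$ is bounded away from $0$.

\emph{Step 3: the extra cost on the second link.} Pass to a subsequence with
$\theta\to\theta_0\in[0,1]$. We show that
\begin{equation}\label{eq:pay}
c_\tau(v)-c_\tau(z)\ge\tau(z)(v-z)/\theta-o(u).
\end{equation}
For $\theta_0=1$ this follows from $\tau(z)(v-z)\le c_\tau(v)-c_\tau(z)=O(u)$. Let
$\theta_0<1$ and write $c_\tau(z)=e^{-t}c_\tau(v)$ with $t\in[0,\infty]$. For fixed
$t_0$ and all indices with $t\ge t_0$, \eqref{eq:lin} yields
\[
\frac{\tau(z)}{\tau(v)}\le\frac{\tau(X_\tau(e^{r'-t_0}))}{\tau(v)}
=e^{-(1-\theta_0)t_0+o(1)}.
\]
For large $t_0$, Step 2 allows only finitely many such indices. So $t$ is eventually
bounded. By \eqref{eq:lin} and the convexity of $e^{\theta t}$ in $\theta$,
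\[
\frac{v-z}z=e^{\theta(t+o(1))}-1\le\theta(e^t-1)+o(\theta).
\]
Multiplying by $c_\tau(z)/\theta$ gives \eqref{eq:pay}.

Finally, \eqref{eq:save}, \eqref{eq:pay} and admissibility give
\[
c_\sigma(y)+Nw\,c_\tau(v)\ge u+Nw\,c_\tau(z)
+\frac{Nw\,\tau(z)(v-z)-\sigma(x)(x-y)}\theta-o(u)\ge u+Nz\sigma(x)-o(u).
\]
The numerator of $Q$ is $u+Nz\sigma(x)\ge u$. So $\limsup Q\le1$, a contradiction.
\hfill$\square$

\medskip\noindent
\textbf{Proof of the corollary.} The condition in a) is (H1) for $\sigma=\tau$. In both
parts we must derive (H2) from (H1). Take sequences as in (H2), and put
$r=\ln c_\sigma(x)$ and $\theta=\theta_\sigma(r)$. Since $v=o(x)$, it suffices to show
that $\liminf\theta>0$.

In a) we have $\sigma=\tau$. For fixed $t>0$, eventually
$z\le e^{-t}x\le X_\sigma(e^{r-t})$. So (H1) gives
$\sigma(z)/\sigma(x)\le e^{-(1-\theta)t+o(1)}$. The left side is bounded away from $0$
and $t$ is arbitrary, so $\theta\to1$.

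In b) there is a constant $t>0$ with $c_\sigma(x/2)\ge e^{-t}c_\sigma(x)$ for large $x$.
So $\ell_\sigma(r)-\ell_\sigma(r-t)\ge\ln2$, and (H1) gives
$\liminf\theta\ge(\ln2)/t$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:explog}}\label{app:explog}

We use the following standard facts. The inverse of a regularly varying function of
index $1+\rho>0$ is regularly varying of index $1/(1+\rho)$
\cite[Theorem~1.5.12]{BGT}. In an o-minimal expansion of $(\R,+,\cdot,\exp)$, the
functions definable with parameters are closed under arithmetic operations, composition,
inversion and differentiation. Each such function on a half-line is eventually $C^2$ and
monotone, and so has a limit in $[-\infty,\infty]$ \cite[Chapters~3 and~7]{vdD}.

Say that $\tau\in\CC$ has \emph{type I} if there is $\vartheta_\tau>0$ such that
$\ell_\tau(r+t)-\ell_\tau(r)\to\vartheta_\tau t$ for all $t$ as $r\to\infty$. Then
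$\ell_\tau(r)/r\to\vartheta_\tau$. A regularly varying $\tau$ of index $\rho$ has type I
with $\vartheta_\tau=1/(1+\rho)$.

All other $\tau\in\CC$ have \emph{type II}. For these, $\ell_\tau$ is eventually
definable with $0<\ell_\tau'\le1$. The limit of $\ell_\tau'$ is $0$, since otherwise
$\tau$ would have type I. So $\ell_\tau(r)/r\to0$. The limit of $(\ln\ell_\tau')'$ also
exists. It is not positive since $\ell_\tau'\le1$, and not negative since
$\ell_\tau\to\infty$. Hence
\begin{equation}\label{eq:slow}
(\ln\ell_\tau')'\to0,\qquad\text{and so}\qquad
\ell_\tau(r+t)-\ell_\tau(r)=(t+o(1))\,\ell_\tau'(r)\quad\text{for all }t.
\end{equation}
If $\sigma$ and $\tau$ both have type II, then $\ell_\tau'/\ell_\sigma'$ has a limit
$\Lambda\in[0,\infty]$. By l'H\^opital's rule, $\ell_\tau/\ell_\sigma\to\Lambda$.

\medskip\noindent
\textbf{(H1).} Let $\ell_\sigma-\ell_\tau$ be bounded along a sequence. Then
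$\ell_\sigma(r)/r$ and $\ell_\tau(r)/r$ have the same limit. If it is positive, both
functions have type I with the same $\vartheta$, and (H1) holds. Otherwise both have type
II and $\Lambda=1$, so (H1) follows from \eqref{eq:slow}.

\medskip\noindent
\textbf{(H2).} Take sequences as in (H2) and put $r=\ln c_\sigma(x)$. If $\sigma$ has
type I, then $\theta_\sigma(r)\to\vartheta_\sigma>0$ and (H2) follows from $v=o(x)$. Let
$\sigma$ have type II. Then $\ln\sigma(x)=r-\ell_\sigma(r)\to\infty$, so
$\tau(z)\to\infty$ and $z\to\infty$. Eventually $z\le x$, so
$c_\tau(x)\ge x\tau(z)=\Omega(e^r)$. This gives $\ell_\tau(r)\le\ell_\sigma(r)+O(1)$.
Hence $\tau$ has type II and $\Lambda\le1$.

Put $r_0=\ln c_\tau(z)\to\infty$ and $r_1=\ln c_\tau(v)\le r+O(1)$. For large $n$ and
all $t\in[r_0,r_1]$, \eqref{eq:slow} for $\sigma$ gives
\[
\ell_\tau'(t)\le2\ell_\sigma'(t)\le2\ell_\sigma'(r)\,e^{|t-r|/2}.
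\]
For these $t$ we also have $X_\tau(e^t)\le v$ and
$X_\tau(e^t)\le e^t/\tau(z)=O(xe^{t-r})$. Combining the two bounds with weights $1/4$ and
$3/4$, we obtain
\[
v-z=\int_{r_0}^{r_1}X_\tau(e^t)\,\ell_\tau'(t)\,dt
=O\Big(x\,\ell_\sigma'(r)\,(v/x)^{1/4}
\int_{-\infty}^{r_1}e^{3(t-r)/4+|t-r|/2}\,dt\Big).
\]
The last integral is bounded, $v/x\to0$, and $\ell_\sigma'(r)\sim\theta_\sigma(r)$. So
$v-z=o(x\theta_\sigma(r))$. Theorem~\ref{thm:char} completes the proof.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:rates}}\label{app:rates}

\textbf{Proof of a) and c).} Let all $\tau_a\in\mathcal P_E$. Splitting resources as in
Appendix~\ref{app:main}, we may assume that $\tau_a(x)=\gamma_ax^{\nu_a}$ with
$\gamma_a>0$ and $\nu_a\in E$. Let $x$ and $y$ be NE and SO loads, and let $u\ge1$ be the
NE cost. We use \eqref{eq:notation} and Lemma~\ref{lem:local}, and show that
\begin{equation}\label{eq:gap}
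C(\tilde f)-C(f^*)=O\big(u^{1-\kappa(E)}\big).
\end{equation}
From $c_a(x_a),c_a(y_a)\le u$ we get
\begin{equation}\label{eq:sizes}
x_a,\,y_a=O\big(u^{1/(\nu_a+1)}\big),\qquad p_a=O\big(u^{\nu_a/(\nu_a+1)}\big).
\end{equation}
By convexity,
\begin{equation}\label{eq:breg}
c_a(x_a)-c_a(y_a)=(\nu_a+1)\,p_a\,(x_a-y_a)-B_a\qquad\text{with }B_a\ge0.
\end{equation}
For $\nu>0$, the function $\big(t^{\nu+1}-1-(\nu+1)(t-1)\big)/(1-t)^2$ extends to a
positive continuous function on $[0,1]$. Taking $t=y_a/x_a$, we find a constant
$\epsilon>0$ such that $B_a\ge\epsilon\,x_a^{\nu_a-1}\Delta_a^2$ for all $a\in A^-$ with
$\nu_a>0$. Summing \eqref{eq:breg} and applying \eqref{eq:marg} and \eqref{eq:local}, we
get
\[
C(\tilde f)-C(f^*)\le\sum_{a\in A^-}\sum_{b\in A^+}(\nu_a-\nu_b)\pi_{ab}
-\sum_{a\in A^-}B_a
\le\sum_{\substack{a\in A^-,\ b\in A^+\\ \nu_a>\nu_b}}
\Big((\nu_a-\nu_b)Kp_b\Delta_a-\frac\epsilon{|A|}\,x_a^{\nu_a-1}\Delta_a^2\Big).
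\]
Consider one term, with $\nu=\nu_a$ and $\mu=\nu_b$, and maximize it over $\Delta_a$. If
$\nu\ge1$, we first use $x_a\ge\Delta_a$, and obtain the bound $O(p_b^{1+1/\nu})$. If
$\nu<1$, we obtain $O(p_b^2x_a^{1-\nu})$. By \eqref{eq:sizes}, the respective exponents of
$u$ are
\begin{equation}\label{eq:exps}
\frac\mu{\mu+1}\cdot\frac{\nu+1}\nu=1-\frac{\nu-\mu}{(\mu+1)\nu}
\qquad\text{and}\qquad
\frac{2\mu}{\mu+1}+\frac{1-\nu}{\nu+1}=1-\frac{2(\nu-\mu)}{(\mu+1)(\nu+1)}.
\end{equation}
In each case this equals $1-\kappa(\mu,\nu)$, which proves \eqref{eq:gap}. Hence
$\PoA=1+O(u^{-\kappa(E)})$.

By \eqref{eq:large}, $u=\Omega(T^{1+\min E})$, and a) follows. For c) take
$E=\{0,\beta\}$, so that $\kappa(E)=\min\{1,2\beta/(\beta+1)\}$. Applied to the game
before splitting, \eqref{eq:large} gives $u=\Omega(T^{\beta+1})$.

\medskip\noindent
\textbf{Proof of b).} For $E=\{0,\dots,m\}$ we have $\kappa(E)=\kappa(m-1,m)=1/m^2$. So
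a) covers non-negative coefficients, and in particular the case $m=1$. For $m\ge2$ and
coefficients of any sign, we do not split resources. Let $\gamma_ax^{\nu_a}$ be the
leading term of $\tau_a$, and let $B_a$ be as in \eqref{eq:breg} for that term. Then
\eqref{eq:sizes} still holds, and \eqref{eq:breg} holds up to an error
$O((1+x_a+y_a)^{\nu_a})=O(u^{1-1/(m+1)})$. Since $m+1\le m^2$, the argument above gives
\eqref{eq:gap} again. Also $u=\Omega(T)$ by \eqref{eq:large}.

\medskip\noindent
\textbf{Proof of d).} Let $\mu<\nu$ attain $\kappa(E)$, and put $\mu_0=\min E$. Take arcs
$a=(o,t)$ and $a'=(o,o')$ with cost $x^\nu$, an arc $b=(o',t)$ with cost $x^\mu$, and a
separate arc with cost $x^{\mu_0}$. The O/D pairs are $(o,t)$, $(o',t)$ and the ends of
the separate arc. For a parameter $u\to\infty$ put
\[
x_b=u^{1/(\mu+1)},\qquad p=x_b^\mu,\qquad
g=\begin{cases}p^{1/\nu}&\text{if }\nu\ge1,\\ u^{1/(\nu+1)}&\text{if }\nu<1,\end{cases}
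\qquad x_a=(g^\nu+p)^{1/\nu}.
\]
Then $p\le g^\nu$, $g\le u^{1/(\nu+1)}\le x_b$ and $g\le x_a\le2^{1/\nu}g$. Give the three
pairs the demands $x_a+g$, $x_b-g$ and $u^{1/(\mu_0+1)}$. The loads $x_a$, $g$, $x_b$ on
$a$, $a'$, $b$ form an NE profile. Its cost is $\Theta(u)$, and
$T=\Theta(u^{1/(\mu_0+1)})$.

Move an amount $\delta\in[0,g/2]$ from the path $a$ to the path $a'b$. As a function of
$\delta$, the total cost has derivative
\[
-(\nu+1)(g^\nu+p)+(\nu+1)g^\nu+(\mu+1)p=-(\nu-\mu)p
\]
at $\delta=0$. Its second derivative is $O(g^{\nu-1}+p/x_b)=O(g^{\nu-1})$ on the whole
interval. Choose $\delta=\eta\,p\,g^{1-\nu}\le\eta g$ for a small constant $\eta>0$. This
saves $\Omega(p^2g^{1-\nu})$, which is $\Omega(u^{1-\kappa(E)})$ by \eqref{eq:exps}. So
$\PoA=1+\Omega(u^{-\kappa(E)})$, and a) is optimal. The case $E=\{0,\dots,m\}$ shows that
b) is optimal.

For c) take $\mu=0$ and $\nu=\beta$. Merge $a'$ and $b$ into one arc with cost
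$x^\beta+1$, and drop the pair $(o',t)$. Give the separate arc the cost $x^\beta$ and the
demand $u^{1/(\beta+1)}$. The saving is unchanged, the NE cost is $\Theta(u)$, and now
$T=\Theta(u^{1/(\beta+1)})$. So $\PoA=1+\Omega(T^{-\min\{2\beta,\beta+1\}})$, in
agreement with the examples of \cite[Theorem~4.2]{WMCX}.\hfill$\square$

\end{document}
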